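\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Mb{\overline{\mathcal M}}
\def\db{\bar\partial}
\def\e{\varepsilon}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\F{\mathcal F}
\def\bS{\mathbf S}
\def\bZ{\mathbf Z}
\def\bU{\mathbf U}
\def\bE{\mathbf E}
\def\bT{\mathbf T}

\begin{document}

\begin{center}
{\LARGE\bf Virtual Neighborhoods for Lipschitz\\[4pt] Almost Complex Structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct virtual neighborhoods for moduli spaces of stable holomorphic maps when the almost complex structure is only Lipschitz. The Gromov-Witten invariants are given by absolutely convergent integrals over the top strata, and they satisfy the Kontsevich-Manin axioms. The hypothesis is optimal: on every closed symplectic manifold of dimension at least six, every weaker modulus of continuity admits a tame structure with an infinite dimensional moduli space.
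\end{abstract}

\section{Introduction}

Gromov-Witten invariants of semi-positive symplectic manifolds were constructed by Ruan \cite{R1} and Ruan-Tian \cite{RT}. Virtual techniques for the general case were given by Fukaya-Ono \cite{FO}, Li-Tian \cite{LT}, Ruan \cite{R2}, Siebert \cite{S} and others. Li and Sheng \cite{LS} expressed the invariants as integrals over the top stratum of a virtual neighborhood. They deduced convergence from the exponential decay of derivatives of gluing maps (see also \cite{FOOO}). More recently, Abouzaid-McLean-Smith \cite{AMS1,AMS2} and Hirschi-Swaminathan \cite{HS} constructed global Kuranishi charts, and Hirschi \cite{H} verified the axioms of Kontsevich and Manin \cite{KM} in that setting.

All these constructions take the almost complex structure $J$ to be smooth, and they begin by linearizing the Cauchy-Riemann operator. The moduli space itself needs much less. Ivashkovich and Shevchishin proved that it is compact for every continuous tame $J$ \cite{IS1}, and they developed the local theory of curves for Lipschitz $J$ \cite{IS2}. In this paper we determine how much regularity a virtual neighborhood requires.

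Throughout, $(M,\omega)$ is a closed symplectic manifold of dimension $2m$, $J$ is $\omega$-tame, $A\in H_2(M,\mathbb Z)$ and $2g-2+n>0$. On non-compact spaces, Lipschitz means locally Lipschitz. We first outline the construction.

\subsection{Local regularization}

If $J$ is Lipschitz, a curve may lie entirely in the set where $J$ has no derivative. There is then no linearized operator and no cokernel to fill. However, up to a small error, the difference of two values of the Cauchy-Riemann operator equals $D+a$ applied to the difference of the arguments. Here $D$ is a fixed linear operator and $a$ is a measurable term of order zero, with a bound $\Lambda$ known in advance.

We choose one obstruction space and finitely many point evaluations which make \emph{all} the operators $D+a$ invertible, uniformly as the nodes are smoothed. This gives charts on every stratum at once. The use of a convex set of linear maps goes back to Clarke \cite{Cl}, and a reduction governed only by a Lipschitz constant appears in \cite{AZ}.

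\subsection{Global regularization and virtual neighborhoods}

We globalize with the projective embeddings of \cite{HS}, which follow \cite{S,AMS1}, and with equivariant perturbations as in \cite{AMS2}. In Section \ref{s:global} we prove

\begin{theorem}\label{t:nbhd}
Let $J$ be Lipschitz. There are an oriented Lipschitz orbifold $\bU$ of solutions of a perturbed Cauchy-Riemann equation, an oriented Lipschitz orbibundle $\bE\to\bU$ and a Lipschitz section $\sigma$ with the following properties.
\begin{itemize}
\item[(1)] $\sigma^{-1}(0)=\Mb_{g,n}(A,J)$, with the same topology and isotropy groups.
\item[(2)] The evaluation maps $ev_i:\bU\to M$ and the forgetful map $\mathscr P:\bU\to\Mb_{g,n}$ are Lipschitz.
\item[(3)] The top stratum $\bU^T$, where the domain is smooth, is open and has full measure.
\end{itemize}
\end{theorem}

We call $(\bU,\bE,\sigma)$ a virtual neighborhood. The Lipschitz structure includes the lower strata.

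\subsection{Gromov-Witten invariants}

Let $\Theta$ be a flat Thom form of $\bE$ (see \S\ref{s:flat}) such that $\sigma^*\Theta$ has compact support. For smooth forms $\alpha_i$ on $M$ and a form $K$ on $\mathcal M_{g,n}$, put
\begin{equation}\label{e:int}
\Psi_{A,g,n}(K;\alpha_1,\dots,\alpha_n)=\int_{\bU^T}\mathscr P^*K\wedge\prod_{i=1}^n ev_i^*\alpha_i\wedge\sigma^*\Theta .
\end{equation}
Recall that $K$ is \emph{good} in Mumford's sense \cite{Mu} if $K$ and $dK$ are bounded for the Poincar\'e metric near the boundary. A closed good form is a closed current on $\Mb_{g,n}$, so it has a class $[K]$. In Sections \ref{s:conv} and \ref{s:prop} we prove

\begin{theorem}\label{t:conv}
If $J$ is Lipschitz and $K$ is good, the integral \eqref{e:int} converges absolutely.
\end{theorem}

\begin{theorem}\label{t:prop}
If moreover $K$ and the $\alpha_i$ are closed, then \eqref{e:int} equals the Gromov-Witten invariant of $(M,\omega)$ defined in \cite{HS}, evaluated on $[K],[\alpha_1],\dots,[\alpha_n]$. Consequently:
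\begin{itemize}
\item[(1)] it is independent of the Lipschitz structure $J$ and of all choices, and it is a symplectic deformation invariant;
\item[(2)] it satisfies the effectivity, grading, symmetry, mapping to a point, fundamental class, divisor, splitting and genus reduction axioms;
\item[(3)] it agrees with the invariant of \cite{RT} when $M$ is semi-positive.
\end{itemize}
\end{theorem}

Given the equality, (1) follows from \cite{HS}, and (2) and (3) from \cite{H}. We do not reprove those results. The gluing estimates of \cite{LS,FOOO} are not available for Lipschitz $J$, and we do not use them.

\subsection{Optimality}

One would like these theorems for every continuous $J$. This is impossible. Let $\varpi$ be a concave increasing modulus of continuity. Either $\varpi(s)/s$ is bounded, which is the Lipschitz case, or it tends to $\infty$ as $s\to0$. In Section \ref{s:opt} we prove

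\begin{theorem}\label{t:opt}
Suppose that either
\begin{itemize}
\item[(1)] $\dim M\ge6$ and $\varpi(s)/s\to\infty$ as $s\to 0$, or
\item[(2)] $\dim M\ge4$ and $\int_0 ds/\varpi(s)<\infty$, for instance $\varpi(s)=s^\beta$ with $0<\beta<1$.
\end{itemize}
Then there are a tame $J$ with modulus of continuity $C\varpi$ and a triple $(g,n,A)$ such that $\Mb_{g,n}(A,J)$ contains a ball of every dimension. In particular it has no finite dimensional virtual neighborhood and no Kuranishi structure.
\end{theorem}

So in dimension at least six, virtual neighborhoods exist for all tame structures of modulus $\varpi$ if and only if $\varpi(s)=O(s)$. In dimension four our results are sharp on the H\"older scale. There they leave open the non-Lipschitz moduli with $\int_0ds/\varpi=\infty$.

\section{Preliminary}

If $A=0$, all stable maps are constant. The moduli space is $\Mb_{g,n}\times M$ for every $J$, and we take it as $\bU$, with its usual obstruction bundle and $\sigma=0$. The arguments of Section \ref{s:conv} apply to it unchanged. From now on $A\ne0$, and until Section \ref{s:opt} $J$ is Lipschitz.

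\subsection{The moduli space of stable holomorphic maps}

Fix an embedding $M\subset\R^q$, with the induced metric and connection $\nabla$. Mollify $J$ to get endomorphisms $I_\e$, and put $J_\e=I_\e(-I_\e^2)^{-1/2}$ and $J_0=J$. For small $\e_0$, the $J_\e$ with $0\le\e\le\e_0$ are tame and uniformly Lipschitz. They depend continuously on $\e$ in $C^0$, and they are smooth for $\e>0$. By the compactness theorem for uniformly convergent continuous structures \cite[Theorem 1.1]{IS1},
$$\mathbf M=\bigcup_{0\le\e\le\e_0}\{\e\}\times\Mb_{g,n}(A,J_\e)$$
is compact. Its maps are of class $W^{1,p}$ for all $p<\infty$.

We use the following regularity theorem \cite[Appendix B.4]{MS}. Suppose $\partial_xu+I\partial_yu=\eta$, where $I^2=-1$ and $u,I,\eta\in W^{1,4}$. Then $u\in W^{2,4}_{loc}\subset C^1$, with interior bounds depending only on these norms. It applies to $I=J_\e\circ u$.

\subsection{The space of domains}\label{s:base}

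We follow \cite{HS}. Choose a Hermitian line bundle $L\to M$ with a connection of curvature $-2\pi\sqrt{-1}\,\Omega$, where $\Omega$ is a symplectic form taming all the $J_\e$. For a stable map $(C,\mathbf y,u)$, let $\bar C$ be the domain obtained by forgetting $\mathbf y$ and stabilizing the map. For a fixed large $l$, the bundle
$$\mathfrak L_u=(\omega_{\bar C}\otimes u^*L^{3})^{l}$$
is very ample and has $H^1=0$. Let $d$ be its degree and let $N=d-g$.

Let $B$ be the space of $n$-pointed stable maps of genus $g$ and degree $d$ to $\mathbb P^N$ which, after forgetting the marked points, become nondegenerate embeddings with $H^1(\mathcal O(1))=0$. It is a complex manifold, smooth over the stack of prestable curves. Its universal curve $\mathcal C\to B$ has fibers $C_b$. The groups $G^c=PGL(N+1)$ and $G=PU(N+1)$ act on $\mathcal C\to B$.

Near $b_0\in B$ there are holomorphic coordinates $b=(s,t_1,\dots,t_e)$, with one $t_i$ for each node of $C_{b_0}$. Near that node $C_b$ is the neck
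$$A_{t}=\{zw=t,\ |z|\le1,\ |w|\le1\},\qquad t=t_i.$$
Trivialize the family smoothly outside the necks, compatibly with $z$ and $w$. Using $z$ and $w$ inside the necks, we identify any compact subset of $C_{b_0}\setminus\{\text{nodes}\}$ with a subset of $C_b$, for $b$ close to $b_0$.

On $A_t$ we use the metric $|dz|^2$ where $|z|\ge|w|$, and $|dw|^2$ where $|w|\ge|z|$. We extend it to a smooth family of conformal metrics outside the necks. Sections over nodal curves are always continuous at the nodes.

\begin{lemma}\label{l:neck}
Let $2<p<\infty$ and $\xi\in W^{1,p}(A_t,\C)$, with $|t|$ small. There is a constant $C$, independent of $t$, such that:
\begin{itemize}
\item[(1)] $\|d\xi\|_p\le C\|\db\xi\|_p$ if $\xi$ vanishes near $\partial A_t$;
\item[(2)] the oscillation of $\xi$ on $\{|z|,|w|\le\rho\}$ is at most $C\rho^{1-2/p}\|d\xi\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $t=0$ this is the Calder\'on-Zygmund inequality on two discs. Let $t\neq0$. Write $\db\xi=f_1+f_2$, where $f_1$ is supported in $\{|z|\ge|w|\}$ and $f_2$ in the other half. Let $h_1$ be the Cauchy transform of $f_1$ in the $z$-plane, and $h_2$ that of $f_2$ in the $w$-plane. Then $\xi-h_1-h_2$ is holomorphic on the sphere, hence constant. On the half $|z|\le|w|$, passing from $|dz|^2$ to $|dw|^2$ multiplies the density $|dh_1|^p\,dvol$ by $|z/w|^{p-2}\le1$. Hence
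$$\|dh_1\|_{L^p(A_t)}\le\|dh_1\|_{L^p(\C)}\le C\|f_1\|_p,$$
and the same holds for $h_2$.

(2) Apply Morrey's inequality on dyadic annuli and sum the geometric series.
\end{proof}

\subsection{Lipschitz orbifolds}\label{s:flat}

A Lipschitz orbifold has charts $S/\Gamma$ with Lipschitz transition maps. Here $S$ is open in a Euclidean space, and the finite group $\Gamma$ acts by Lipschitz maps. A form is \emph{flat} if it and its distributional differential are locally bounded.

Flat forms are closed under products and satisfy the Poincar\'e lemma. They pull back under Lipschitz maps, compatibly with $d$ and with the usual bounds \cite{W,He}. So they form a fine resolution of $\R$. In particular an oriented Lipschitz orbibundle has flat Thom forms supported arbitrarily near its zero section. On an oriented Lipschitz orbifold, integration of compactly supported flat forms is the pairing with the fundamental class.

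\section{Local regularization}\label{s:local}

\subsection{The perturbed equation}

Let $\mathcal V$ be the space of smooth sections of $T^*\mathcal C\otimes TM$ over $\mathcal C\times M$ whose support is compact and disjoint from the nodes. Let $\|\nu\|$ be the $C^1$ norm. Let $\bS$ be the set of $x=(\e,b,u,\nu)$, where $\nu\in\mathcal V$ and $u\in W^{1,4}(C_b,M)$ represents $A$, such that
\begin{equation}\label{e:cr}
\big(du+\nu(\cdot,u)\big)^{0,1}_{J_\e}=0 .
\end{equation}
We give $\bS$ the topology of convergence of $\e,b,\nu$ and uniform convergence of $u$. The latter means that $u_k(z_k)\to u(z)$ whenever $z_k\to z$ in $\mathcal C$. For a subspace $V\subset\mathcal V$ put $\bS_V=\{\nu\in V\}$. In particular $\bS_0=\{\nu=0\}$.

\begin{lemma}\label{l:apriori}
The norm $\|du\|_8$ is locally bounded on $\bS$. Away from the nodes, $u$ is locally uniformly bounded in $W^{2,4}$, and convergence in $\bS$ implies $C^1_{loc}$ convergence.
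\end{lemma}

\begin{proof}
Each $u$ is $C^1$ on each component, by the regularity theorem. Fix a point of $\bS$ and $\delta>0$. Cover its domain by finitely many small discs and necks. For all nearby solutions, \eqref{e:cr} then takes the form $|\db u|\le\delta|du|+C$ on each piece, in a suitable chart of $M$. For a cut-off function $\chi$ on the piece, Lemma \ref{l:neck} or the Calder\'on-Zygmund inequality gives
$$\|d(\chi u)\|_8\le C_8\,\delta\,\|d(\chi u)\|_8+C',$$
with $C_8$ independent of $\delta$. Take $C_8\delta<1$. The other statements follow from the regularity theorem and the compactness of $W^{2,4}\subset C^1$.
\end{proof}

The next lemma replaces the inverse function theorem.

\begin{lemma}\label{l:ift}
Let $\mathcal L$ be a convex set of isomorphisms between two Banach spaces, with $\|L\|,\|L^{-1}\|\le c$ for all $L\in\mathcal L$. Let $\F$ be defined on the ball $B(0,\varrho)$. Suppose that for all $x,x'$ there is $L\in\mathcal L$ with
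$$\|\F(x)-\F(x')-L(x-x')\|\le\tfrac1{2c}\|x-x'\| .$$
Then $\|x-x'\|\le2c\|\F(x)-\F(x')\|$, and the image of $\F$ contains $B(\F(0),\varrho/2c)$.
\end{lemma}

\begin{proof}
The inequality is immediate. Fix $L_0\in\mathcal L$. By convexity, each $\F_\theta=(1-\theta)L_0+\theta\F$ satisfies the hypothesis, and hence the inequality.

Suppose $\F_\theta$ is an open map. By completeness and connectedness, the image of any ball $B(x,\delta)\subset B(0,\varrho)$ then contains $B(\F_\theta(x),\delta/2c)$. If $|\theta'-\theta|$ is below a constant depending only on $c$, then $H=\F_{\theta'}-\F_\theta$ has Lipschitz constant at most $1/4c$. For $y$ near $\F_{\theta'}(x)$, the map $x'\mapsto\F_\theta^{-1}(y-H(x'))$ is a contraction of a small ball about $x$. So $\F_{\theta'}$ is open. Since $\F_0$ is open, so is $\F_1=\F$, and the claim follows.
\end{proof}

\subsection{The family of linear operators}

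Fix $x_0=(0,b_0,u_0,0)\in\bS_0$. For $b$ near $b_0$ we define a pregluing map $v_b:C_b\to M$. Outside the necks $v_b=u_0$. In normal coordinates at the image of a node, let $u_0^+(z)$ and $u_0^-(w)$ be the two branches of $u_0$, and put
$$v_b=\chi(|z|/\rho_b)\,u_0^+(z)+\chi(|w|/\rho_b)\,u_0^-(w),\qquad\rho_b=|b-b_0|^{1/4}.$$
Here $\chi=0$ on $[0,1]$, $\chi=1$ on $[2,\infty)$, and $v_{b_0}=u_0$. Since $u_0$ is $C^1$, the $dv_b$ are uniformly bounded. Also $\|\db_{J_\e}v_b\|_4\to0$ as $(\e,b)\to(0,b_0)$.

Let $\X_b=W^{1,4}(C_b,v_b^*TM)$, with the norm $\|\xi\|=\|\xi\|_\infty+\|\nabla\xi\|_4$. Let $\Y_b$ be the space of $L^4$ forms of type $(0,1)$ with values in $(v_b^*TM,J)$. Put
$$D_b\xi=(\nabla\xi)^{0,1},\qquad\iota_b\nu=\nu(\cdot,v_b)^{0,1}.$$
The operator $D_b$ is Fredholm of index $2m(1-g)+2c_1(A)$. Use Lemma \ref{l:neck} and a partition of unity on whose pieces $J(v_b)$ is nearly constant. This gives, uniformly in $b$,
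\begin{equation}\label{e:ell}
\|\xi\|\le C(\|D_b\xi\|_4+\|\xi\|_\infty).
\end{equation}

For $u=\exp_{v_b}\xi$, transport the left side of \eqref{e:cr} to $v_b$ along geodesics, and take the $(0,1)$-part for $J(v_b)$. Call the result $F(\xi,\nu)\in\Y_b$. For small $\xi$ and $\e$, the equation $F=0$ is equivalent to \eqref{e:cr}. We have
$$F(\xi,\nu)=P_1(\xi)\nabla\xi+P_2(\xi)\,dv_b+P_3(\xi)\,\nu(\cdot,u).$$
The bundle maps $P_j(\xi)$ depend pointwise on $\xi$, with a uniform Lipschitz constant. They differ from the projection to the $(0,1)$-part by $O(|\xi|+\|J_\e-J\|_\infty)$.

The form $(P_2(\xi)-P_2(\xi'))dv_b$ is pointwise at most $\Lambda|\xi-\xi'|$, for a constant $\Lambda$ that we now fix. So it equals $a(\xi-\xi')$ for a measurable bundle map $a$ with $\|a\|_\infty\le\Lambda$. The form $(P_1(\xi)-P_1(\xi'))\nabla\xi'$ has $L^4$ norm at most $C\|\xi-\xi'\|_\infty\|\xi'\|$. Therefore, if $\xi,\xi',\nu,\nu'$ have norm at most $2\varrho$,
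\begin{equation}\label{e:diff}
\begin{gathered}
F(\xi,\nu)-F(\xi',\nu')=(D_b+a)(\xi-\xi')+\iota_b(\nu-\nu')+R,\\
\|R\|_4\le C(\varrho+\|J_\e-J\|_\infty)\,(\|\xi-\xi'\|+\|\nu-\nu'\|).
\end{gathered}
\end{equation}

Call $\nu\in\mathcal V$ \emph{$G$-finite} if its $G$-orbit spans a finite dimensional space.

\begin{lemma}\label{l:lin}
There are a finite dimensional space $V_0\subset\mathcal V$ of $G$-finite elements, a constant $c$, and a linear map $\Pi:\X_{b_0}\to\R^k$ depending only on the values of $\xi$ at finitely many smooth points, with the following property. For all $b$ near $b_0$ and all $a$ with $\|a\|_\infty\le\Lambda$,
$$L_{b,a}:\X_b\oplus V_0\to\Y_b\oplus\R^k,\qquad(\xi,\nu)\mapsto\big((D_b+a)\xi+\iota_b\nu,\ \Pi\xi\big)$$
is an isomorphism, and $\|L_{b,a}\|,\|L_{b,a}^{-1}\|\le c$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We first treat $b=b_0$ and drop it from the notation. A measurable trivialization identifies $\Y$ with $L^4[0,1]$. The dyadic conditional expectations give nested, uniformly bounded projections $\pi_j$ of finite rank on $\Y$. Both $\pi_j$ and $\pi_j^*$ converge strongly to the identity. Put $\Y_j=\ker\pi_j$.

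For some $j_0$ we have ${\rm im}\,D+{\rm im}\,\pi_{j_0}=\Y$. So $(1-\pi_{j_0})D:\X\to\Y_{j_0}$ has a bounded right inverse $Q$. As a map into $L^4$, $Q$ is compact. Hence $Q(1-\pi_j):\Y\to L^4$ tends to zero in norm. For $j\ge j_0$ and $\eta\in\Y_j$,
$$(1-\pi_j)(D+a)Q\eta=\eta+(1-\pi_j)aQ\eta .$$
Fix $j$ so large that the last term has norm at most $\|\eta\|/2$ whenever $\|a\|_\infty\le\Lambda$. The subspace $Q\Y_j\subset\X$ is closed and of finite codimension. Let $\Pi:\X\to\R^k$ be surjective with this kernel. Then
$$(\xi,\eta)\mapsto((D+a)\xi+\eta,\ \Pi\xi),\qquad\X\oplus{\rm im}\,\pi_j\to\Y\oplus\R^k,$$
is invertible, uniformly in $a$.

{\bf Step 2.} Uniform invertibility survives small changes, in norm, of $\Pi$ and of a basis of ${\rm im}\,\pi_j$. The space $\X$ is reflexive, and evaluations at smooth points separate its elements. So their span is dense in $\X^*$, and we may take $\Pi$ of the required form.

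Finite sums of $\theta\otimes Y$, with $\theta$ a $1$-form on $\mathcal C$ and $Y$ a vector field on $M$, show that $\iota\mathcal V$ is dense in $\Y$. By the Peter-Weyl theorem, $G$-finite elements are dense in $\mathcal V$. This gives $V_0$, and proves the lemma at $b_0$.

{\bf Step 3.} All the $L_{b,a}$ have index zero and are uniformly bounded. So it suffices to bound them below. Suppose that $b_j\to b_0$, $\|a_j\|_\infty\le\Lambda$, $\|\xi_j\|+\|\nu_j\|=1$ and $L_{b_j,a_j}(\xi_j,\nu_j)\to0$. Pass to a subsequence with $\nu_j\to\nu$. We may assume that, on compact sets away from the nodes, $\xi_j\to\xi$ uniformly and weakly in $W^{1,4}$, and $a_j\to a$ in the weak$^*$ topology of $L^\infty$.

By Lemma \ref{l:neck}(2), $\xi$ is continuous at the nodes, so $\xi\in\X_{b_0}$. Since $a_j\xi_j\to a\xi$ weakly, $L_{b_0,a}(\xi,\nu)=0$. Hence $\xi=0$ and $\nu=0$. Lemma \ref{l:neck}(2) now gives $\|\xi_j\|_\infty\to0$, and \eqref{e:ell} gives $\|\xi_j\|\to0$. This is a contradiction.
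\end{proof}

\subsection{Charts}

For $u=\exp_{v_b}\xi$ write $\Pi(u)=\Pi\xi$. This is a smooth function of finitely many values of $u$.

\begin{proposition}\label{p:chart}
There is a neighborhood $\mathcal N$ of $x_0$ in $\bS_0$ with the following property. Let $V=V_0\oplus V'\subset\mathcal V$ be finite dimensional, and write $\nu=\nu_0+\nu'$. Then
$$\varphi(\e,b,u,\nu)=(\e,b,\Pi(u),\nu')$$
maps an open subset of $\bS_V$ containing $\mathcal N$ homeomorphically onto an open subset of $[0,\e_0]\times B\times\R^k\times V'$.
\end{proposition}

\begin{proof}
Regard $\e$, $b$ and $\nu'\in\mathcal V$ as parameters, and put
$$\F(\xi,\nu_0)=(F(\xi,\nu_0+\nu'),\ \Pi\xi).$$
By \eqref{e:diff} and Lemma \ref{l:lin}, there is $\varrho>0$ such that Lemma \ref{l:ift} applies for all $(\e,b,\nu')$ near $(0,b_0,0)$. Moreover $\F(0,0)\to0$ as the parameters tend to this point. So for $(\e,b,y,\nu')$ in an open neighborhood $\mathcal Q$ of $(0,b_0,0,0)$, the equation $\F=(0,y)$ has a unique solution in $B(0,\varrho)$, and its norm is at most $\varrho/2$. This defines a map $\psi:\mathcal Q\to\bS$.

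The map $\psi$ is continuous. Indeed, along a convergent sequence in $\mathcal Q$ the solutions are equicontinuous, by Morrey's inequality and Lemma \ref{l:neck}(2). A subsequence converges uniformly, and weakly in $W^{1,4}$ away from the nodes. The limit solves the limiting equation and has norm at most $\varrho/2$. Uniqueness identifies it.

By Lemma \ref{l:apriori}, $\|\xi\|\to0$ as $x\to x_0$ in $\bS$. To see this, use $C^1$ convergence away from the nodes, and the $L^8$ bound with H\"older's inequality near them. Choose an open neighborhood $\mathcal O$ of $x_0$ in $\bS$ on which $\|\xi\|<\varrho/4$. On the open set
$$\mathcal W=\{x\in\mathcal O\cap\bS_V:\ \|\nu_0\|<\varrho/4,\ \varphi(x)\in\mathcal Q\}$$
we have $\psi\circ\varphi={\rm id}$. Its image is the preimage of $\mathcal W$ under $\psi|_{\{\nu'\in V'\}}$, so it is open. Finally, $\mathcal N=\mathcal W\cap\bS_0$ does not depend on $V$.
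\end{proof}

\section{Gluing estimates}\label{s:glue}

In this section $\e=0$. Define coordinates $\tau_i$ by
$$t_i=\tau_i|\tau_i|^7 .$$
A change of the coordinates of \S\ref{s:base} multiplies each $t_i$ by a smooth nowhere vanishing function, up to reordering. The same is true of the action of $G$, with smooth dependence on the group element. So the coordinates $(s,\tau)$ define a Lipschitz structure on $B$, for which the action is Lipschitz. Smooth functions on $B$ are Lipschitz for this structure.

\begin{proposition}\label{p:lip}
In the chart of Proposition \ref{p:chart}, $\nu$ is a Lipschitz function of $(s,\tau,y,\nu')$. Away from the nodes, $u(\zeta)$ is a Lipschitz function of these coordinates and of a fiber coordinate $\zeta$ on $\mathcal C$.
\end{proposition}

\begin{proof}
We work near a fixed point of the chart, so that $\|du\|_8\le C$. Let $x$ be a solution with smooth domain. Let $\tilde x$ be a solution with coordinates $(\tilde b,\tilde y,\tilde\nu')$ very close to those of $x$, and put $\mu_i=\log(\tilde t_i/t_i)$.

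Define $f:C_{\tilde b}\to C_b$ to be the identity outside the necks. On the $i$-th neck let
$$f(z)=z\exp\Big(-\mu_i\,\kappa\big(\log(|z|/|\tilde t_i|^{1/2})\big)\Big),$$
where $\kappa=1$ on $(-\infty,-1]$ and $\kappa=0$ on $[1,\infty)$. This map preserves $z$ at one end of the neck and $w$ at the other. On the neck it is holomorphic except on a middle annulus $W_i$ of area $O(|t_i|)$, where its Beltrami coefficient is $O(|\mu_i|)$. By H\"older's inequality,
$$\|d(u\circ f)\|_{L^4(W_i)}\le C|t_i|^{1/8}=C|\tau_i|.$$
Outside the necks the two complex structures differ by $O(|b-\tilde b|)$. Since $\nu$ vanishes near the nodes, pulling it back by $f$ causes an error of the same order.

Write $u\circ f=\exp_{v_{\tilde b}}\xi^f$. As $\tilde b\to b$ we have $\|\xi^f\|\to\|\xi\|$, so $(\xi^f,\nu_0)$ lies in the ball of radius $\varrho$. Also $\Pi(u\circ f)=y$. Since $|\tau_i||\mu_i|\le C|\tau_i-\tilde\tau_i|$, we obtain
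$$\|F(\xi^f,\nu)\|_4\le C\Big(|b-\tilde b|+\sum_i|\tau_i||\mu_i|\Big)\le C(|s-\tilde s|+|\tau-\tilde\tau|).$$
The inequality of Lemma \ref{l:ift}, applied on $C_{\tilde b}$, now gives
\begin{equation}\label{e:lip}
\sup|u\circ f-\tilde u|+\|\nu-\tilde\nu\|\le C\big(|s-\tilde s|+|\tau-\tilde\tau|+|y-\tilde y|+\|\nu'-\tilde\nu'\|\big).
\end{equation}
The constant does not depend on $x$.

Near a smooth point of a fiber, $f$ changes the coordinate $\zeta$ by $O(|b-\tilde b|)$. There $u$ is uniformly Lipschitz in $\zeta$, by Lemma \ref{l:apriori}. So \eqref{e:lip} also bounds $|u(\zeta)-\tilde u(\zeta)|$. Integrate these estimates along segments that avoid the sets $\{\tau_i=0\}$. These sets have codimension two, so the proposition follows by continuity.
\end{proof}

\section{Global regularization}\label{s:global}

\subsection{Framed maps}

For $(\e,b,u)\in\bS_0$, form $\mathfrak L_u$ on $C_b$, pulling back $\omega_{\bar C}$ from the image curve in $\mathbb P^N$. Let $\bZ^c\subset\bS_0$ be the set where $\mathfrak L_u\cong\mathcal O(1)$. Its points are stable maps together with a basis of $H^0(\mathfrak L_u)$, up to scale. Let $\mathbb H\to B$ be the bundle with fibers $H^1(C_b,\mathcal O)$.

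\begin{lemma}\label{l:frame}
The group $G^c$ acts properly on $\bZ^c$. The quotient is $\mathbf M$, and the stabilizers are the automorphism groups. Near $\bZ^c$ in $\bS_0$ there is a continuous $G$-equivariant section $\gamma$ of $\mathbb H$, with $\exp\gamma=[\mathcal O(1)\otimes\mathfrak L_u^{-1}]$, whose zero set is $\bZ^c$.
\end{lemma}

\begin{proof}
For smooth $J$ this is part of the construction of \cite{HS}. Regularity matters only for the continuity of $\mathfrak L_u$, which we check. Cover the domain by discs and necks which all nearby maps send into open sets where $L$ is trivial. Let $\vartheta$ be the connection form on such a set. Then $e^{-h}$ is a holomorphic frame of $u^*L$ whenever $\db h=(u^*\vartheta)^{0,1}$. Take for $h$ the Cauchy transform, and on a neck the sum $h_1+h_2$ from the proof of Lemma \ref{l:neck}. By Lemma \ref{l:apriori}, $u^*\vartheta$ varies continuously in $L^4$. So $h$ varies continuously in $C^0$. Thus $\mathfrak L_u$ is given by cocycles which are holomorphic on the fibers and continuous in all variables.

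Near a point of $\bZ^c$, choose the cocycle of $\mathcal O(1)\otimes\mathfrak L_u^{-1}$ close to $1$. Its logarithm defines $\gamma$. This is the unique small class with the stated exponential, so it is equivariant and vanishes exactly on $\bZ^c$.

The continuity argument also works in a versal family of domains. Since $H^1(\mathfrak L_u)=0$, the spaces $H^0(\mathfrak L_u)$ form a topological vector bundle over every such family of stable maps. So $\bZ^c$ is a principal $G^c$-bundle of projective frames over the orbispace $\mathbf M$. This gives the other statements.
\end{proof}

Identify $G^c/G$ with the space $\mathfrak p$ of traceless Hermitian matrices. Abels' theorem on proper actions \cite{Ab} gives a continuous $G^c$-equivariant map $\lambda:\bZ^c\to G^c/G=\mathfrak p$. Put $\bZ=\lambda^{-1}(0)$. Then $\bZ/G=\mathbf M$, so $\bZ$ is compact.

\subsection{The virtual neighborhood}

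Cover $\bZ\cap\{\e=0\}$ by finitely many of the sets $\mathcal N$ of Proposition \ref{p:chart}. After decreasing $\e_0$, they cover $\bZ$. Let $V$ be the span of the $G$-orbits of the corresponding spaces $V_0$. It is finite dimensional and $G$-invariant.

Choose a $G$-invariant open neighborhood $\bT$ of $\bZ$ in $\bS_V$ that is covered by the charts, and on which $G$ has finite stabilizers. Then $\bT$ is a topological manifold with boundary, and $\bT\to[0,\e_0]$ is a topological submersion. Denote its fibers by $\bT_\e$.

For $\e>0$ the map $\F$ is differentiable. Its derivative has index zero, and it is injective by Lemma \ref{l:ift}. So the equation is regular in the usual sense, and $\bT\cap\{\e>0\}$ has the usual orientation given by the determinant line. This orientation extends to the boundary $\bT_0$.

Shrink $\bT$ so that $\gamma$ is defined on $\bT\cap\bS_0$. Extend $\gamma$ and $\lambda$ from their closed domains to $\bT$, continuously and $G$-equivariantly. Then
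$$\sigma_0=(\nu,\gamma,\lambda)$$
is a continuous equivariant section of $V\oplus\mathbb H\oplus\mathfrak p$ with zero set $\bZ$. We put
$$\bU=\bT_0/G,\qquad\bE=(V\oplus\mathbb H\oplus\mathfrak p)|_{\bT_0}/G,$$
oriented as in \cite{HS}. The orientations of $V$ and of $\mathfrak p\cong\mathfrak g$ enter both spaces and cancel.

\subsection{The orbifold structure}

{\bf Proof of Theorem \ref{t:nbhd}.}
The coordinates of a chart depend only on $b$, on $\nu$, and on values of $u$ along smooth sections of $\mathcal C$ that avoid the nodes. By Proposition \ref{p:lip}, the transition maps of $\bT_0$ are Lipschitz. For the same reason the action $G\times\bT_0\to\bT_0$ and the maps $ev_i$ are Lipschitz. The map $\mathscr P$ factors through $B$, so it is Lipschitz too.

Next we construct slices. Fix $x\in\bT_0$. Write the coordinates near $x$ as $(\tau,p)$, where $\tau$ now lists only the $\tau_i$ that vanish at $x$. By Lemma \ref{l:apriori}, $p(hx')$ is $C^1$ in $h\in G$, and its derivative is continuous in $(h,x')$. Also $\tau(hx)=0$ for $h$ near $1$.

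The derivative at $(1,x)$ is injective. Indeed, if it kills $X\in\mathfrak g$, then for small $\theta$
$${\rm dist}(e^{\theta X}x,x)\le Cj\,{\rm dist}(e^{\theta X/j}x,x)\to0\qquad(j\to\infty).$$
As the stabilizer $\Gamma$ of $x$ is finite, $X=0$. Let $\ell$ be a linear left inverse of this derivative, and put $S=\{\ell(p-p(x))=0\}$. Apply the implicit function theorem in $h$, with the Lipschitz parameter $x'$. It shows that $G\times S\to\bT_0$ is bi-Lipschitz near $(1,x)$. Projection to $S$ along the orbits defines a Lipschitz action of $\Gamma$ near $x$, and Lipschitz transition maps between slices. So the $S/\Gamma$ are orbifold charts for $\bU$.

In such a chart, the complement of $\bU^T$ is $\{\prod\tau_i=0\}$. This proves (3). The bundle $\bE$ comes from a smooth $G$-bundle on $B$, so it is Lipschitz.

It remains to make the section Lipschitz. Let $Z=\sigma_0^{-1}(0)\subset\bU$, and fix a metric on $\bE$. On $\bU\setminus Z$ choose a Lipschitz section $\sigma_1$ with $|\sigma_1-\sigma_0|<|\sigma_0|/2$. Choose there also a locally finite Lipschitz partition of unity $\{\chi_j\}$ with compact supports. If $c_j>0$ decrease fast enough, then
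$$\sigma=\sum_jc_j\chi_j\sigma_1$$
is Lipschitz on $\bU$, and its zero set is $Z=\Mb_{g,n}(A,J)$. The linear homotopy from $\sigma_0$ to $\sigma$ has zero set $Z$ throughout. \hfill$\Box$

\medskip
We shrink $\bU$ to a relatively compact neighborhood of $Z$. Then $\sigma^*\Theta$ has compact support whenever $\Theta$ is supported close enough to the zero section.

\section{Gromov-Witten invariants}\label{s:conv}

\subsection{The convergence of the integrals}

In a chart of $\Mb_{g,n}$, or in a slice $S$, write $t_i=e^{-r_i+\sqrt{-1}\theta_i}$, with $r_i>3$. The Poincar\'e metric makes
$$dr_i/r_i,\qquad d\theta_i/r_i$$
and the differentials of the remaining coordinates orthonormal. A form has \emph{log-log growth} if its norm is $O(\mathsf w^k)$ for some $k$, where $\mathsf w=1+\sum\log r_i$. Every power of $\mathsf w$ is locally integrable for the Poincar\'e volume, since $\int^\infty r^{-2}\log^kr\,dr<\infty$.

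\medskip\noindent
{\bf Proof of Theorem \ref{t:conv}.}
We allow any smooth $K$ of log-log growth. The form
$$\Xi=\prod_iev_i^*\alpha_i\wedge\sigma^*\Theta$$
is flat on $\bU$ and has compact support. The Poincar\'e norm of $d\tau_i$ is $O(r_i|\tau_i|)$. So $\Xi$ is bounded for the Poincar\'e metric.

Each plumbing parameter of $\Mb_{g,n}$ pulls back to $B$ as a holomorphic unit times a product $\prod_{i\in I}t_i$, with $I\ne\emptyset$. The corresponding $r$ and $\theta$ pull back to $\sum_Ir_i$ and $\sum_I\theta_i$, up to smooth functions on $B$. Hence $\mathscr P$ has bounded differential for the Poincar\'e metrics, and it preserves log-log growth. So the integrand of \eqref{e:int} is $O(\mathsf w^k)$ in each of finitely many charts, and it is integrable. \hfill$\Box$

\subsection{Reduction to smooth forms}

Let $\mathcal K$ be the sheaf on $\Mb_{g,n}$ of forms $\beta$ which are flat on $\mathcal M_{g,n}$ and such that $\beta$ and $d\beta$ have log-log growth. The next lemma is a version for bounded coefficients of a Poincar\'e lemma in \cite{BKK}.

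\begin{lemma}\label{l:poinc}
Every closed good form can be written as $K=K_0+d\beta$, with $K_0$ smooth and closed on $\Mb_{g,n}$ and $\beta\in\mathcal K$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal K$ is fine and contains the smooth forms. So it suffices to show that it resolves $\R$. Let $\beta$ be a closed form of positive degree in a chart. We remove one pair $(r,\theta)$ of variables at a time.

Averaging over rotations in $\theta$ changes $\beta$ by the differential of a form of log-log growth. So we may assume $\beta=\beta_1+d\theta\wedge\beta_2$, where $\beta_1$ and $\beta_2$ are closed and involve neither $\theta$ nor $d\theta$.

The norm of $\beta_2$ is $O(\mathsf w^k/r)$. Hence $\beta_2=d\beta_2'$, where
$$\beta_2'=-\int_r^\infty\partial_r\lrcorner\,\beta_2\,dr$$
has norm $O(\mathsf w^k/r)$. Thus $d\theta\wedge\beta_2=-d(d\theta\wedge\beta_2')$ has a primitive in $\mathcal K$.

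For $\beta_1$, take $\int_{r_0}^r\partial_r\lrcorner\,\beta_1\,dr$, averaged over $r_0$ in a unit interval. Its norm is $O(\mathsf w^{k+1})$. Subtracting its differential leaves a closed form of log-log growth in the other variables.

We finish by induction, the Poincar\'e lemma for flat forms, and averaging over the isotropy group.
\end{proof}

\begin{lemma}\label{l:stokes}
Let $K$ be closed and good, and let the $\alpha_i$ be closed. Then \eqref{e:int} equals
\begin{equation}\label{e:pair}
\Big\langle\mathscr P^*[K]\cup\prod_iev_i^*[\alpha_i]\cup\sigma_0^*{\rm Th}(\bE),\ [\bU]\Big\rangle,
\end{equation}
where ${\rm Th}$ denotes the Thom class.
\end{lemma}

\begin{proof}
Let $\eta$ be compactly supported in a chart and flat on its top stratum. Suppose that $\eta$ and $d\eta$ have log-log growth. We claim that $\int d\eta=0$. Put $\chi_R=\prod_i\chi(r_i/R)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $\int d(\chi_R\eta)=0$. The form $d\chi_R$ has bounded Poincar\'e norm and is supported in $\{\max r_i\ge R\}$. The claim follows by dominated convergence.

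Write $K=K_0+d\beta$ as in Lemma \ref{l:poinc}. The claim on $\Mb_{g,n}$ shows that $[K]=[K_0]$. The claim on $\bU$, with a Lipschitz partition of unity, shows that $\int_{\bU^T}d(\mathscr P^*\beta\wedge\Xi)=0$. So we may replace $K$ by $K_0$. The integrand is then flat on all of $\bU$, and the lower strata have measure zero. Now use \S\ref{s:flat} and the homotopy from $\sigma$ to $\sigma_0$.
\end{proof}

\section{Properties of Gromov-Witten invariants}\label{s:prop}

We recall the chart of \cite{HS} for a smooth $\Omega$-tame structure $J'$. Its thickening consists of triples $(b,u,\eta)$ with
$$\eta\in H^0\big(\bar C_b,\ T^{*0,1}\mathbb P^N\otimes u^*TM\otimes\mathcal O(k)\big)\otimes\overline{H^0(\mathbb P^N,\mathcal O(k))},\qquad\db_{J'}u+\langle\eta\rangle=0.$$
Here $\langle\eta\rangle$ is the $(0,1)$-form obtained by contraction. The obstruction section is $(\eta,\gamma,\lambda')$, where $\lambda'$ restricts to a $G^c$-equivariant map from the framed $J'$-holomorphic maps to $G^c/G$. For large $k$ the equation is regular along the zero set of this section. The Gromov-Witten invariants of \cite{HS} are the pairings \eqref{e:pair} for this chart.

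\medskip\noindent
{\bf Proof of Theorem \ref{t:prop}.}
By Lemma \ref{l:stokes} it suffices to compare the two pairings.

{\bf Step 1.} The space $\bT/G$ is an oriented rational homology manifold with boundary. The section $\sigma_0$ and the maps $\mathscr P$ and $ev_i$ are defined on all of it, and $\sigma_0$ has compact zero set. So the pairing \eqref{e:pair} is the same for $\bT_0$ and for $\bT_{\e_0}$. We may therefore replace $J$ by the smooth structure $J'=J_{\e_0}$.

{\bf Step 2.} The pairing does not depend on the extensions of $\gamma$ and $\lambda$, since linear interpolation keeps the zero set fixed. It is also unchanged when $V$ is enlarged to a $G$-invariant space $V\oplus V''$. Indeed, by Proposition \ref{p:chart} the $V''$-component of $\nu$ is part of a coordinate system. So its Thom class is dual to the smaller thickening.

Join $\lambda$ to $\lambda'$ by geodesics in the nonpositively curved space $G^c/G$. This is a homotopy of $G^c$-equivariant maps, and the union of their zero sets is compact. By Proposition \ref{p:chart} for $J'$, we can enlarge $V$ so that the charts cover this union. Hence we may assume $\lambda=\lambda'$.

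{\bf Step 3.} The two charts now differ only in their obstruction spaces. We use the double thickening argument of \cite{AMS1,HS}. Consider the solutions $(b,u,\eta,\nu)$ of
$$\big(du+\nu(\cdot,u)\big)^{0,1}_{J'}+\langle\eta\rangle=0$$
near the common zero set. All the data are smooth, and the pairs $(u,\eta)$ are regular pseudo-holomorphic sections of a fibration, as in \cite{HS}. By Swaminathan's theorem \cite{Sw}, such a regular moduli space is a manifold which is smooth relative to $B$, and $\eta$ and $\nu$ are relatively smooth.

Each of the two obstruction spaces alone makes the equation regular. So each of $\eta$ and $\nu$ is transverse to zero along the fibers over $B$. The set $\{\eta=0\}$ is our thickening, and $\{\nu=0\}$ is that of \cite{HS}. By the Thom isomorphism, both pairings equal the pairing for the section $(\eta,\nu,\gamma,\lambda')$ on the double thickening. \hfill$\Box$

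\section{Optimality}\label{s:opt}

By Donaldson's theorem \cite{D}, $M$ contains a closed connected embedded symplectic surface $\Sigma$. Let $g$ be its genus, let $A=[\Sigma]$, and fix $n\ge3$ marked points on it. Choose a complex structure on $\Sigma$ and a holomorphic structure on its symplectic normal bundle $\mathcal E$. Identify a neighborhood of $\Sigma$ with a neighborhood of the zero section. The complex structure of the total space is tame near $\Sigma$. So it agrees there with a smooth tame structure $J_*$ on $M$.

Let $f:\mathcal E\to\Lambda^{0,1}T^*\Sigma\otimes\mathcal E$ be a continuous fiber-preserving map, supported near $\Sigma$ and uniformly small. Regard $f$ as an endomorphism $T\mathcal E\to T\Sigma\to\mathcal E\subset T\mathcal E$. It is antilinear and has square zero. Hence
$$J=J_*-2\sqrt{-1}\,f$$
is a tame almost complex structure. A small section $w$ is $J$-holomorphic if and only if
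\begin{equation}\label{e:graph}
\db w=f(z,w).
\end{equation}
Distinct solutions give distinct points of $\Mb_{g,n}(A,J)$. So a compact family of solutions embeds in the moduli space.

\medskip\noindent
{\bf Proof of Theorem \ref{t:opt}.}
(1) The idea of placing large linear terms at very small amplitudes also occurs for attractors \cite{EKZ}. The rank of $\mathcal E$ is at least two, and complex bundles on $\Sigma$ are classified by rank and degree. So we may choose the holomorphic structure to have a nowhere vanishing holomorphic section $\phi$. For the same reason, $\mathcal E$ is smoothly isomorphic to a sum of line bundles, one of which has arbitrarily large degree. Hence there are smooth $a_k\in\Omega^{0,1}({\rm End}\,\mathcal E)$ with
$$\dim\ker(\db-a_k)\ge k .$$

Fix a small $\delta>0$ and put $\phi_k=2^{-k}\delta\phi$. Let $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Define
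$$f=\sum_kf_k,\qquad f_k(z,w)=\chi\big(|w-\phi_k|/\rho_k\big)\,a_k(w-\phi_k).$$
There are constants $C_k$, independent of $\rho_k\le1$, such that
$$|f_k|\le C_k\rho_k,\qquad |f_k(x)-f_k(x')|\le C_k\min\{\rho_k,{\rm dist}(x,x')\}.$$
Choose $\rho_k$ so small that the supports are disjoint, and that
$$C_ks\le2^{-k}\delta\,\varpi(s)\qquad\text{for }s\le\rho_k .$$
This is possible because $\varpi(s)/s\to\infty$. Then $f$ is uniformly small and has modulus of continuity $\delta\varpi$.

If $(\db-a_k)\xi=0$ and $\sup|\xi|\le\rho_k/2$, then $w=\phi_k+\xi$ solves \eqref{e:graph}. So the moduli space contains a ball of dimension $k$, for every $k$.

(2) We use an equation of the kind employed in \cite{IPR}. Since $\int_0ds/\varpi<\infty$, there is a $C^1$ function $\mathsf g$ near $0\in\R$ with $\mathsf g'=\varpi(\mathsf g)$, which is zero for $s\le0$ and positive for $s>0$.

Trivialize $\mathcal E$ holomorphically over a coordinate disc, with first basis vector $e_1$. In this disc choose disjoint small discs $\{|z-z_j|<2\rho_j\}$, $j\ge1$. Let
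$$h(z)=\sum_j\chi\big(|z-z_j|/2\rho_j\big)(z-z_j).$$
This function is Lipschitz and uniformly small. For a small fixed $\delta$ put
$$f(z,w)=-\chi(|w|/\delta)\,h(z)\,\varpi\big(\max\{{\rm Re}\,w_1,0\}\big)\,d\bar z\otimes e_1 .$$
Since $\varpi$ is concave, $f$ has modulus of continuity $C\varpi$. If the $\rho_j$ are small enough, then for every sequence $(c_j)\in[0,1]^{\mathbb N}$ the section
$$w=\sum_j\mathsf g\big(c_j\rho_j^2-|z-z_j|^2\big)\,e_1$$
solves \eqref{e:graph}. These solutions are distinct and depend continuously on $(c_j)$. So the moduli space contains a Hilbert cube.

In both cases the moduli space has infinite covering dimension. A compact space with a virtual neighborhood or a Kuranishi structure is covered by finitely many compact subsets of finite dimensional orbifolds. So neither exists. \hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{Ab} H. Abels, Parallelizability of proper actions, global $K$-slices and maximal compact subgroups, Math. Ann. 212 (1974).
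\bibitem{AMS1} M. Abouzaid, M. McLean, I. Smith, Complex cobordism, Hamiltonian loops and global Kuranishi charts, arXiv:2110.14320.
\bibitem{AMS2} M. Abouzaid, M. McLean, I. Smith, Gromov-Witten invariants in complex and Morava-local $K$-theories, arXiv:2307.01883.
\bibitem{AZ} H. Amann, E. Zehnder, Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations, Ann. Scuola Norm. Sup. Pisa 7 (1980).
\bibitem{BKK} J. I. Burgos Gil, J. Kramer, U. K\"uhn, Arithmetic characteristic classes of automorphic vector bundles, Doc. Math. 10 (2005).
\bibitem{Cl} F. H. Clarke, On the inverse function theorem, Pacific J. Math. 64 (1976).
\bibitem{D} S. K. Donaldson, Symplectic submanifolds and almost-complex geometry, J. Differential Geom. 44 (1996).
\bibitem{EKZ} A. Eden, S. Zelik, V. Kalantarov, Counterexamples to regularity of Ma\~n\'e projections in the theory of attractors, Russian Math. Surveys 68 (2013).
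\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves, Mem. Amer. Math. Soc. (2024).
\bibitem{FO} K. Fukaya, K. Ono, Arnold conjecture and Gromov-Witten invariant, Topology 38 (1999).
\bibitem{He} J. Heinonen, Lectures on Lipschitz analysis, University of Jyv\"askyl\"a, 2005.
\bibitem{H} A. Hirschi, Properties of Gromov-Witten invariants defined via global Kuranishi charts, arXiv:2312.03625.
\bibitem{HS} A. Hirschi, M. Swaminathan, Global Kuranishi charts and a product formula in symplectic Gromov-Witten theory, Selecta Math. 30 (2024), arXiv:2212.11797.
\bibitem{IPR} S. Ivashkovich, S. Pinchuk, J.-P. Rosay, Upper semi-continuity of the Kobayashi-Royden pseudo-norm, a counterexample for H\"olderian almost complex structures, Ark. Mat. 43 (2005).
\bibitem{IS1} S. Ivashkovich, V. Shevchishin, Gromov compactness theorem for stable curves, arXiv:math/9903047.
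\bibitem{IS2} S. Ivashkovich, V. Shevchishin, Local properties of $J$-complex curves in Lipschitz-continuous structures, arXiv:0707.0771.
\bibitem{KM} M. Kontsevich, Yu. Manin, Gromov-Witten classes, quantum cohomology, and enumerative geometry, Comm. Math. Phys. 164 (1994).
\bibitem{LS} A.-M. Li, L. Sheng, Virtual neighborhood technique for holomorphic curve moduli spaces, arXiv preprint, 2017.
\bibitem{LT} J. Li, G. Tian, Virtual moduli cycles and Gromov-Witten invariants of general symplectic manifolds, in: Topics in symplectic 4-manifolds, International Press, 1998.
\bibitem{MS} D. McDuff, D. Salamon, $J$-holomorphic curves and symplectic topology, 2nd ed., Amer. Math. Soc., 2012.
\bibitem{Mu} D. Mumford, Hirzebruch's proportionality theorem in the non-compact case, Invent. Math. 42 (1977).
\bibitem{R1} Y. Ruan, Topological sigma model and Donaldson type invariants in Gromov theory, Duke Math. J. 83 (1996).
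\bibitem{R2} Y. Ruan, Virtual neighborhoods and pseudo-holomorphic curves, Turkish J. Math. 23 (1999).
\bibitem{RT} Y. Ruan, G. Tian, Higher genus symplectic invariants and sigma models coupled with gravity, Invent. Math. 130 (1997).
\bibitem{S} B. Siebert, Gromov-Witten invariants of general symplectic manifolds, arXiv:dg-ga/9608005.
\bibitem{Sw} M. Swaminathan, Rel-$C^\infty$ structures on Gromov-Witten moduli spaces, arXiv:1910.12264.
\bibitem{W} H. Whitney, Geometric integration theory, Princeton University Press, 1957.
\end{thebibliography}

\end{document}
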